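# A short proof of the Raptis–Strunk theorem on local model topoi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a small simplicial category with a Grothendieck topology on its underlying category. Raptis and Strunk showed that the enriched simplicial presheaves on $\mathcal C$, with the local weak equivalences, form a $t$-complete model topos, and they identified its topology. We prove this using one lifting criterion and the small object argument. The proof needs no accessibility theory, no theorem of Smith, no hypercovers, no previously constructed local model structure and no points. We also give an elementary proof of the companion result that motivic spaces do not form a model topos.

## 1. Introduction

Let $\mathcal C$ be a small simplicial category, $\mathcal C_0$ its underlying category, and $\gamma\colon\mathcal C_0\to\operatorname{Ho}\mathcal C$ the canonical functor. Let $\tau$ be a Grothendieck topology on $\mathcal C_0$, and let $\mathcal P$ be the category of simplicial functors $\mathcal C^{\rm op}\to\mathbf{sSet}$.

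A map in $\mathcal P$ is a *local weak equivalence* if the underlying map of simplicial presheaves on $\mathcal C_0$ induces isomorphisms on all $\tau$-sheaves of homotopy groups. Write $W$ for this class. When the site has enough points, $W$ is the class of stalkwise weak equivalences. A *global fibration* is a map with the right lifting property against the projective cofibrations in $W$.

**Theorem.** *For every $\mathcal C$ and $\tau$:*

**(A)** *The projective cofibrations, local weak equivalences and global fibrations form a proper simplicial combinatorial model structure $\mathcal M$ on $\mathcal P$.*

**(B)** *$\mathcal M$ is a homotopy left exact left Bousfield localization of the projective structure at a set of maps. Hence it is a model topos.*

**(C)** *$\mathcal M$ is $t$-complete.*

**(D)** *The images under $\gamma$ of the $\tau$-covering sieves form a Grothendieck topology $[\tau]$ on $\operatorname{Ho}\mathcal C$. It is the topology associated with $\mathcal M$, and $\mathcal M$ is the Toën–Vezzosi local model structure of $(\mathcal C,[\tau])$.*

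### Previous work

For ordinary sites, local model structures are due to Joyal and Jardine [Ja], and the projective version to Blander [Bl]. See also [Be, DHI]. For a topology on $\operatorname{Ho}\mathcal C$, Toën and Vezzosi construct one by localizing at hypercovers [TV, Theorem 3.4.1]. Lurie treats the $\infty$-categorical version [Lu, §6.5.2].

The Theorem is due to Raptis and Strunk, who assume that the site has enough points [RS, Theorems 3.1 and 3.3, Proposition 3.14, Lemma 3.15]. Theirs is the simplest proof I know of. It is brief because it quotes several substantial theorems.

### What is new

The contribution is a proof that stays brief without those theorems.

| Step | Used in [RS] | Used here |
|---|---|---|
| Stability properties of $W$ | Enough points | One factorization (Lemma 3) |
| Existence of $\mathcal M$ | Smith's theorem; accessibility of simplicial weak equivalences; stability of accessibility under preimages and intersections | The small object argument, run twice (Lemma 4) |
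| Left exactness | The Rezk–Lurie criterion | One pullback square |
| $t$-completeness and $[\tau]$ | The existence and classification theorems of [TV] | Objectwise Postnikov sections; preimages of sieves |

The main device is Lemma 4. To solve a lifting problem against a map $p$, we run the small object argument attaching only the cells that $p$ can fill, and then run it again attaching all cells.

The proof also removes the hypothesis on points. It gives explicit generating trivial cofibrations, with a size bound independent of $\tau$. It reproves the existence theorem of [TV] as well (see the end of §5).

Some ingredients are classical. Lemma 2 is a form of Jardine's local lifting criterion [Ja, §1], developed further in [DI], and we prove it in full. Factoring a lifting problem through a small weak equivalence is the idea behind the arguments of Bousfield and Smith (see [Be]). Our first run of the small object argument is a cellular relative of the refinement by hypercovers in [DHI].

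### Standard facts

We use the basic homotopy theory of simplicial sets [GJ] and of model categories [Hi, Ho], including the following.

**The projective structure** [Lu, §A.3.3]. Put $h_c=\mathcal C(-,c)$, so that maps $h_c\times K\to X$ are maps $K\to X(c)$. The objectwise weak equivalences and objectwise fibrations make $\mathcal P$ a proper simplicial combinatorial model category. Its cofibrations are generated by
$$I=\{h_c\times\partial\Delta^n\to h_c\times\Delta^n\},$$
and they are monomorphisms. Limits and colimits are objectwise. "Cofibration" always means projective cofibration.

**Kan's recognition theorem** [Ho, Theorem 2.1.19]. Let $I,J$ be sets of maps in a locally presentable category. Let $W$ be a class containing the identities, closed under retracts and satisfying two-out-of-three. Suppose that:

- relative $J$-cell complexes are $I$-cofibrations and lie in $W$;
- the $I$-injective maps are exactly the $J$-injective maps in $W$.

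Then $I$ and $J$ generate a model structure with weak equivalences $W$. This is a direct consequence of the small object argument.

We also use [TV, Lemma 3.3.3], once, to read the Toën–Vezzosi definition of weak equivalence in (D). It is stated in §5.

## 2. Local lifting

A statement about data over $c$ holds *locally* if it holds after restriction along every arrow $d\to c$ of some covering sieve. All our statements are stable under restriction, so "locally locally" implies "locally".

Homotopy groups are those of geometric realizations. By definition, $f\colon X\to Y$ lies in $W$ exactly when the maps
$$\pi_0X(c)\to\pi_0Y(c),\qquad \pi_n(X(c),x)\to\pi_n(Y(c),fx)$$
are locally bijective for all $c$, all vertices $x$ and all $n\ge1$. This means that each element of the target is locally in the image, and that two elements with the same image are locally equal.

It follows that $W$ contains the objectwise weak equivalences and is closed under retracts and under $-\times K$ for simplicial sets $K$. It is closed under transfinite composition, because homotopy groups commute with filtered colimits.

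It also satisfies two-out-of-three. The only case needing comment is that of $g\colon Y\to Z$ when $f,gf\in W$. Each vertex of $Y(c)$ is locally joined by a path to a vertex $fx$, and we move the base point along that path.

**Lemma 1.** *Let $f\colon X\to Y$ be a map in $\mathcal P$. Suppose that every commutative square from an inclusion $K\subset L$ of finite simplicial sets to some $f(c)$ locally factors, in the arrow category, through a weak equivalence of simplicial sets. Then $f\in W$.*

*Proof.* An element of $\pi_0Y(c)$ or $\pi_n(Y(c),fx)$ is carried by a finite $L\subset Y(c)$. Take $K=\emptyset$ or $K=\{x\}$ respectively. The factorization shows that the element is locally in the image.

Two elements with the same image are carried by a finite $K\subset X(c)$, and they become equal in a finite $L\subset Y(c)$ containing $f(K)$. Replace $L$ by the mapping cylinder of $K\to L$. The factorization shows that they are locally equal. ∎

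Say that $p\colon X\to Y$ *has local lifting* if every lifting problem of $\partial\Delta^n\subset\Delta^n$ against any $p(c)$ is locally solvable. By induction on cells, the same then holds for every inclusion of finite simplicial sets.

**Lemma 2.** *A map with local lifting lies in $W$. Conversely, an objectwise fibration in $W$ has local lifting.*

*Proof.* A solvable lifting problem for $K\subset L$ factors through $\mathrm{id}_L$. So Lemma 1 gives the first claim.

For the converse, take a lifting problem $a\colon\partial\Delta^n\to X(c)$, $b\colon\Delta^n\to Y(c)$. For each $d\to c$ put $E=\Delta^n\times_{Y(d)}X(d)$. This is a Kan fibration over $\Delta^n$ and a model for the homotopy fibre of $p(d)$. We must locally extend the section $a$ of $E$ from $\partial\Delta^n$ to $\Delta^n$.

If $n=0$, local surjectivity on $\pi_0$ and path lifting show that $E$ is locally nonempty.

If $n\geq1$, then $a$ defines a class $\alpha\in\pi_{n-1}(E,a(0))$. Consider the exact sequence of pointed sets, natural in $d\to c$,
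$$\pi_nX\to\pi_nY\to\pi_{n-1}E\to\pi_{n-1}X\to\pi_{n-1}Y .$$
The last map is locally injective, so $\alpha$ locally comes from $\pi_nY$. The first map is locally surjective, so $\alpha$ is locally trivial.

Where $\alpha$ is trivial, $a$ extends to a map $e\colon\Delta^n\to\operatorname{Sing}|E|$. The map $E\to\Delta^n\times\operatorname{Sing}|E|$ is a trivial cofibration and $E\to\Delta^n$ is a fibration. So the former has a retraction $r$ over $\Delta^n$, and $r\circ(\mathrm{id},e)$ is the required section. ∎

**Lemma 3.** *Let $w\colon A\to B$ lie in $W$.*

(a) *Every pullback of $w$ along an objectwise fibration lies in $W$.*

(b) *If $A,B$ are objectwise Kan and $K$ is finite, then $w^K\colon A^K\to B^K$ lies in $W$.*

(c) *If $w$ is a monomorphism, every pushout of $w$ lies in $W$.*

*Proof.* In the projective structure, factor $w$ as a trivial cofibration $j\colon A\to Z$ followed by a fibration $q\colon Z\to B$. Then $q\in W$, so $q$ has local lifting.

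The operations in (a) and (b) turn $j$ into an objectwise weak equivalence and $q$ into a map with local lifting. This proves both.

For (c), push out along $A\to A'$ to obtain
$$w'\colon A'\xrightarrow{\,j'\,}Z'\longrightarrow B'.$$
Here $j'$ is an objectwise weak equivalence. Take a square from a finite pair $K\subset L$ to $w'(c)$. For some finite $N\subset B(c)$, the image of $L$ lies in the subcomplex
$$N'=A'(c)\amalg_{N\cap A(c)}N\ \subset\ B'(c).$$
Locally, the map $N\to B(d)$ lifts to $Z(d)$, compatibly with $j$ on $N\cap A(c)$. This lift and $j'$ define a map $N'\to Z'(d)$ over $B'(d)$. Thus the square locally factors through the weak equivalence $j'(d)$, and Lemma 1 applies. ∎

*Remark.* With enough points, as in [RS], Lemmas 2 and 3 can simply be read off from stalks. Local lifting then says that every stalk is a trivial Kan fibration.

## 3. The model topos

Let $\kappa$ be an infinite cardinal bounding the total number of simplices in the mapping spaces of $\mathcal C$. Call $X\in\mathcal P$ *small* if $\coprod_cX(c)$ has at most $\kappa$ simplices.

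Let $J$ be a set of representatives for the isomorphism classes of **cofibrations in $W$ between small cofibrant objects**. Up to isomorphism, it contains the horn inclusions $h_c\times\Lambda^n_k\to h_c\times\Delta^n$.

**Lemma 4.** *A $J$-injective map $p\colon X\to Y$ in $W$ is $I$-injective.*

*Proof.* The map $p$ is an objectwise fibration, so it has local lifting by Lemma 2. Fix a square from a map $A_0\to B$ in $I$ to $p$.

*First run.* We construct $A_0\to A_1\to\cdots$ over $B\times_YX$. Every lifting problem of a map in $I$ against $A_k\to B$ induces one against $p$. Whenever the induced problem is solvable, attach the corresponding cell to $A_k$ and map it to $X$ by a chosen solution. This defines $A_{k+1}$. Put $A=\operatorname{colim}_kA_k$.

Any map $\partial\Delta^m\to A(d)$ lands in some $A_k(d)$. Hence a lifting problem of a map in $I$ against $A\to B$ is solvable as soon as the induced problem against $p$ is. So $A\to B$ inherits local lifting from $p$, and lies in $W$.

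*Second run.* The ordinary small object argument, in $\omega$ steps, factors $A\to B$ as a cofibration $j\colon A\to A'$ followed by an objectwise trivial fibration $q\colon A'\to B$. By two-out-of-three, $j\in W$.

A lifting problem is specified by finitely many simplices, so each step of either run attaches at most $\kappa$ cells. Each cell is small. Thus $A$ and $A'$ are small and cofibrant, and $j$ belongs to $J$ up to isomorphism.

Since $p$ is $J$-injective, $A\to X$ extends to a map $\ell\colon A'\to X$ over $Y$. Since $q$ is $I$-injective, it has a section $s$ extending $A_0\to A'$. Then $\ell s\colon B\to X$ solves the original problem. ∎

### Proof of (A)

Relative $J$-cell complexes are cofibrations. They lie in $W$ by Lemma 3(c) and closure under transfinite composition. An $I$-injective map is $J$-injective and is an objectwise weak equivalence, hence lies in $W$. Lemma 4 gives the converse. Kan's theorem now yields the combinatorial model structure $\mathcal M$. Its fibrations are the global fibrations, and these are in particular objectwise fibrations.

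*Properness.* Right properness follows from Lemma 3(a). For left properness, factor a map in $W$ as a cofibration in $W$ followed by an objectwise trivial fibration. Apply Lemma 3(c) to the first factor and projective left properness to the second.

*The simplicial axiom.* Let $i\colon A\to B$ be a cofibration and $K\subset L$ an inclusion of simplicial sets. The only case not covered by the projective structure is $i\in W$. In
$$A\times L\longrightarrow (A\times L)\amalg_{A\times K}(B\times K)\longrightarrow B\times L,$$
the composite lies in $W$, and so does the first map by Lemma 3(c). Hence so does the second. ∎

### Proof of (B)

Let $Z$ be objectwise Kan. For each $A\to B$ in $J$, the map $\operatorname{Map}(B,Z)\to\operatorname{Map}(A,Z)$ is a Kan fibration. If $Z$ is fibrant in $\mathcal M$, all these fibrations are trivial by the simplicial axiom. Conversely, if they are all trivial, they are surjective on vertices, so $Z$ is fibrant in $\mathcal M$.

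Thus the fibrant objects of $\mathcal M$ are the $J$-local objects. In a simplicial model category, the weak equivalences are exactly the maps inducing equivalences on derived mapping spaces into all fibrant objects [Hi, §9.7]. So $\mathcal M$ is the left Bousfield localization of the projective structure at $J$.

The localization preserves the terminal object. A projective homotopy pullback is represented by $X\times_ZY$ for two objectwise fibrations $X\to Z\leftarrow Y$. Factor $Y\to Z$ as a map $w\colon Y\to Y'$ in $W$ followed by a global fibration. By right properness, $X\times_ZY'$ is the homotopy pullback in $\mathcal M$. The comparison map
$$X\times_ZY\to X\times_ZY'$$
is the pullback of $w$ along the objectwise fibration $X\times_ZY'\to Y'$. It lies in $W$ by Lemma 3(a). So the localization preserves homotopy pullbacks, and hence finite homotopy limits. ∎

## 4. Proof of (C)

An object $Z$ is *$n$-truncated* if all derived mapping spaces into $Z$ are $n$-truncated. Following [TV, §3.8], $\mathcal M$ is *$t$-complete* if a morphism $u\colon A\to B$ of $\operatorname{Ho}\mathcal M$ is invertible whenever $[B,Z]\to[A,Z]$ is bijective for all truncated $Z$.

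For $n\ge 0$, let $T=T_n=\operatorname{cosk}_{n+1}\operatorname{Sing}|-|$ be the $n$-th Postnikov section, with its natural map $\eta\colon\mathrm{id}\to T$. It takes values in $n$-truncated Kan complexes, and $\eta$ is bijective on $\pi_k$ for $k\le n$. Since $T$ preserves finite products, it acts objectwise on $\mathcal P$, through the maps
$$\mathcal C(d,c)\times TX(c)\xrightarrow{\eta\times 1}T\bigl(\mathcal C(d,c)\times X(c)\bigr)\to TX(d).$$
By the definition of $W$,
$$f\in W\iff T_nf\in W\text{ for all }n. \tag{1}$$
In particular, $T$ and $\eta$ descend to $\operatorname{Ho}\mathcal M$. There $T\eta$ and $\eta T$ are invertible, being objectwise weak equivalences. It follows formally that
$$\eta_A^*\colon[TA,TX]\to[A,TX]\quad\text{is bijective.} \tag{2}$$
Indeed, $g$ has the preimage $\eta_{TX}^{-1}\circ Tg$. Also $h\eta_A$ determines $Th=T(h\eta_A)(T\eta_A)^{-1}$, and hence determines $h$.

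Next, $TX$ is $n$-truncated in $\mathcal M$. Put $K=\partial\Delta^{n+2}$. A Kan complex $F$ is $n$-truncated exactly when $F\to F^K$ is a weak equivalence. So $TX\to(TX)^K$ is an objectwise weak equivalence. Let $TX\to Z$ be a fibrant replacement in $\mathcal M$. By Lemma 3(b) and two-out-of-three, $Z\to Z^K$ is a weak equivalence between fibrant objects of $\mathcal M$. Thus $\operatorname{Map}(A,Z)\to\operatorname{Map}(A,Z)^K$ is a weak equivalence for every cofibrant $A$, as required.

Now let $u$ induce bijections on maps into all truncated objects. Up to isomorphism, $u$ is a map of $\mathcal P$. By (2) and the Yoneda lemma, each $T_nu$ is invertible in $\operatorname{Ho}\mathcal M$, so it lies in $W$. By (1), $u\in W$. ∎

## 5. Proof of (D)

Declare a sieve $R$ of $\operatorname{Ho}\mathcal C$ to be covering when $\gamma^{-1}R$ is $\tau$-covering. The functor $\gamma$ is the identity on objects and surjective on arrows, and
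$$\gamma^{-1}\bigl(\gamma(g)^*R\bigr)=g^*\gamma^{-1}R .$$
So each axiom of a Grothendieck topology follows from the same axiom for $\tau$. The image of a sieve $Q$ of $\mathcal C_0$ is a sieve, and we have $R=\gamma\gamma^{-1}R$ and $Q\subset\gamma^{-1}\gamma Q$. Hence the covering sieves are exactly the images of the $\tau$-covering sieves. This is $[\tau]$.

By definition, a sieve $R$ on $c$ covers in the topology associated with $\mathcal M$ when the inclusion of discrete presheaves $R\subset\operatorname{Ho}\mathcal C(-,c)$ lies in $W$. This says that the inclusion is locally surjective, which says that $\gamma^{-1}R$ covers $c$. So the associated topology is $[\tau]$.

The Toën–Vezzosi structure has the same cofibrations as $\mathcal M$, so it remains to compare weak equivalences. Both classes are invariant under objectwise weak equivalence. We may therefore consider an objectwise fibration $p\colon X\to Y$ between objectwise Kan presheaves. In its base-point-free form [TV, Lemma 3.3.3], their definition says that $p$ is a weak equivalence exactly when each map
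$$p_n\colon X^{\Delta^n}\to X^{\partial\Delta^n}\times_{Y^{\partial\Delta^n}}Y^{\Delta^n}\qquad(n\ge0)$$
is $[\tau]$-locally surjective on $\pi_0$.

A vertex of the target of $p_n(c)$ is a lifting problem against $p(c)$. Since $p_n$ is an objectwise Kan fibration, such a problem is solvable exactly when its component lies in the image of $\pi_0p_n$. Thus the sieve along which the problem is solvable is $\gamma^{-1}$ of the sieve along which its component lifts. The condition therefore says that $p$ has local lifting, which by Lemma 2 means $p\in W$. This completes the proof of the Theorem. ∎

**Remark.** Every topology $\sigma$ on $\operatorname{Ho}\mathcal C$ has the form $[\tau]$. Let $\tau$ consist of the sieves $Q$ on $c$ such that $\gamma(g^*Q)\in\sigma$ for all $g\colon d\to c$. The maximality and stability axioms are clear. Transitivity follows from that of $\sigma$ and the inclusion $\gamma((gk)^*Q)\subset\gamma(k)^*\gamma(g^*Q)$. Finally $\gamma(g^*\gamma^{-1}R)=\gamma(g)^*R$, so $[\tau]=\sigma$. Since we made no assumption on points, the Theorem gives the existence, left exactness and $t$-completeness of the Toën–Vezzosi structure for every $\sigma$.

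## 6. Complement: motivic spaces are not a model topos

This section is independent of the others. Let $S$ be a noetherian scheme of finite dimension. The motivic model category is the localization of simplicial presheaves on smooth $S$-schemes of finite type at the Nisnevich-local weak equivalences and the projections $X\times\mathbb A^1\to X$.

Following a sketch of Spitzweck and Østvær [SØ, Remark 3.5], Raptis and Strunk show that this is not a model topos over an infinite perfect field [RS, Proposition 4.12]. They use Morel's theorem that motivic fundamental group sheaves are strongly $\mathbb A^1$-invariant, together with a counterexample of Choudhury. Maity [Ma] extends the result to all nonempty quasi-compact quasi-separated bases, using further such counterexamples and base change. The proof below needs only the cover of $\mathbb A^1$ by the complements of $0$ and $1$, which appears in [RS, Proposition 5.6] for another purpose.

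We use the standard descent property of a model topos ([Re, §6], [Lu, §6.1.3]). Let $F\to G$ be a map of spans whose two squares are homotopy cartesian. Then for each of the three vertices $i$, the canonical map
$$F_i\to G_i\times^h_{\operatorname{hocolim}G}\operatorname{hocolim}F$$
is a weak equivalence.

**Proposition.** *If $S\ne\emptyset$, the motivic model category is not a model topos.*

*Proof.* Put $O(X)=\Gamma(X_{\rm red},\mathcal O)$. This is a Nisnevich sheaf, because reduction commutes with étale base change. Define subsheaves
$$U=\{f: f\text{ is a unit}\},\qquad V=\{f:1-f\text{ is a unit}\},\qquad D=U\cap V.$$
They are $\mathbb A^1$-invariant, since $R[t]^\times=R^\times$ for a reduced ring $R$. So, as discrete simplicial presheaves, they are motivically fibrant.

The homotopy pushout of the inclusions $U\leftarrow D\to V$ is the presheaf union $U\cup V$. Its inclusion into $O$ is a local isomorphism, because Zariski-locally $f$ or $1-f$ is a unit. Moreover $O$ is $\mathbb A^1$-contractible, by $(t,f)\mapsto tf$. So this homotopy pushout is motivically a point.

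Consider the map of spans
$$(D\leftarrow D\to V)\longrightarrow(U\leftarrow D\to V).$$
Both squares are pullbacks of discrete fibrant objects, hence are homotopy cartesian. The homotopy pushouts are $V$ and a point. In a model topos, descent would therefore make the diagonal $V\to V\times V$ a weak equivalence.

Both sides are discrete and fibrant, so the diagonal would be an isomorphism, and each $V(X)$ would have at most one element. But on $X=\mathbb G_{m,S}$, with coordinate $t$, the sections $0$ and $1-t$ of $V$ are distinct. ∎
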